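\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$
\parfillskip=0pt\endtrivlist}

\begin{document}

\title{A Simpler Proof for Orthogonal Point Location in 3-d}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Nekrich, Rahul, and Tsakalidis proved that $n$ disjoint axis-aligned boxes in 3-d can be stored in linear space so that point location costs $O(\log n)$ on an arithmetic pointer machine, $O(\log_B n)$ in the I/O model, and $O(\log_w n)$ on the word RAM. We give an elementary proof of this theorem that treats the three models together.
\begin{itemize}
\item {\bf One kind of recursive call.} A grid hands each box, uncut, to at most one slab. A slab receives at most $n^{2/3}$ boxes, and a query enters only one slab.
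\item {\bf One planar subroutine.} We only need to find \emph{some} rectangle containing a point. An interval tree does this, and we build it from scratch.
\end{itemize}
The proof uses no planar point location, range counting, cuttings, or van Emde Boas recursion. The only data structures taken from the literature are one-dimensional search trees.
\end{abstract}

\section{Introduction}

\subsection{Orthogonal point location}

In {\em orthogonal point location} we store $n$ pairwise disjoint axis-aligned boxes, which need not fill space. A query is a point, and the answer is the box containing it, if there is one.

\subparagraph*{Earlier work.}
In 3-d, Edelsbrunner, Haring, and Hilbert~\cite{ehh86} obtained $O(\log^3 n)$ query time with linear space. Later improvements led to Rahul's $O(\log^{3/2}n)$ bound for pointer machines~\cite{r15} and to Nekrich's $O(\log_B^2 n)$ bound in the I/O model~\cite{n08}. Chan, Nekrich, Rahul, and Tsakalidis~\cite[Theorem~1]{cnrt} then achieved $O(\log n)$ on the arithmetic pointer machine, $O(\log_B n)$ in the I/O model, and $O(\log_w n)$ on the word RAM, all with linear space. Theirs is the simplest proof of these bounds that we know of.

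\begin{itemize}
\item We reprove their theorem with the same worst-case bounds in the same three models, which are recalled in Appendix~\ref{app:models}. Section~\ref{sec:main} and Appendix~\ref{app:proofs} contain the whole proof. The separate rectangle stabbing results of~\cite{cnrt} are neither used nor reproved.
\end{itemize}

\subsection{Our techniques}

\subparagraph*{The previous proof.}
The structure of~\cite{cnrt} runs a van Emde Boas recursion on three universe sizes in turn. It breaks boxes into left, middle, and right pieces, and it has one kind of recursive call for the slabs and another for the middle pieces. Each step needs planar point location and planar range counting, imported separately for each model. Both must then be compressed to fewer words than they have items. On the pointer machine this takes $(1/r)$-cuttings and a modification of Chazelle's compressed range tree~\cite{c88}. On the word RAM, the base case imports a further structure, for 6-d dominance.

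\subparagraph*{Recursing on slabs only.}
We divide all three axes at once, with at most $n^{1/3}$ planes each. The grid has at most $n$ points, so disjointness lets us store every box that contains a grid point at \emph{every} plane it meets. Each remaining box fits inside a slab. Middle pieces and their recursion therefore disappear, and before compression the query time obeys
\[ Q(n)\le Q(n^{2/3})+O(\log n) \implies Q(n)=O(\log n). \]

\subparagraph*{Asking for one rectangle.}
Finding some rectangle that contains a point is point location when the rectangles are disjoint, and an emptiness test when they are not. One structure thus serves both purposes. Stored plainly at every level of the recursion, it would take $O(n\log\log n)$ words in total.

We remove the extra factor by compressing crudely. At depth $t$ we use just $O(1/t^2)$ words per box, and we accept a slowdown by a factor of $t^2$. The space and the query time are then governed by the convergent series
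\[ \sum_{t\ge1} 1/t^2 \qquad\text{and}\qquad \sum_{t\ge1} t^2(2/3)^t . \]
Because a slowdown is allowed, a pointer machine can simply scan its packed words.

\subparagraph*{What is borrowed.}
Two ideas come from~\cite{cnrt}: choosing the recursive call by testing whether a line through the query meets a box inside a slab, and saving space by packing the shrinking coordinates. Recursion on the slabs of a grid, with rank reduction, is due to Alstrup, Brodal, and Rauhe~\cite{abr00}; it is applied to rectangle stabbing in~\cite{r15,cnrt}. Our planar structure is a standard combination of a multiway interval tree~\cite{av03} with fractional cascading~\cite{cg86}, close to those in~\cite{c86,sj03}. The bit masks in Lemma~\ref{lem:page} are familiar from packet classification~\cite{ls98}. What we add is the slab-only recursion and the observation that this plain planar structure suffices.

\section{Orthogonal Point Location in 3-d}\label{sec:main}

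\subparagraph{Preliminaries.}
Boxes are products of half-open intervals $[a,a')$; Appendix~\ref{app:models} reduces other conventions to this one. To treat the models together, we set
\[
f=2 \ \text{ (pointer machine)},\qquad
f=\max\{2,B\} \ \text{ (I/O)},\qquad
f=\max\{2,\lfloor\sqrt w\rfloor\} \ \text{ (word RAM)}.
\]
In each model a \emph{search tree} stores $N$ keys in $O(N)$ words and finds the rank and predecessor of a query at cost $O(1+\log_f N)$. It is, respectively, a balanced binary tree, a B-tree, or a fusion tree~\cite{fw93,pt14}.

We often select \emph{every $s$-th} of $k$ numbers, meaning those in positions $s,2s,\dots$ of the sorted order, counting repetitions. At most $k/s$ values are selected. An open interval with no selected value contains fewer than $s$ of the numbers.

Let $\kappa$ be a positive integer with $\kappa=O(w^{1/4})$. In the next two lemmas the boxes may overlap, and each carries a label. Coordinates and labels are integers of $O(w/\kappa)$ bits. A \emph{find} query returns the label of some box containing the query point, or reports that there is none.

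\begin{lemma}\label{lem:page}
A set of $k=O(\kappa f)$ boxes in 2-d or 3-d can be stored in $O(1+k/\kappa)$ words so that a find query costs $O(\kappa)$. If $\kappa=1$, the labels may be pointers.
\end{lemma}

We call the structure of Lemma~\ref{lem:page} a \emph{page}.

\begin{lemma}\label{lem:find}
A set of $N\ge1$ rectangles in 2-d can be stored in $O(1+N/\kappa)$ words so that a find query costs $O(\kappa(1+\log_f N))$.
\end{lemma}

Appendix~\ref{app:proofs} proves both lemmas directly.

\subparagraph{Data structure.}
We build a tree whose root, at depth $1$, receives all $n$ boxes. Consider a node at depth $t$ that receives a set $S$ of $m$ boxes. It numbers them $1,\dots,m$ and works in its own rank space: each coordinate, including those of a query, is replaced by the number of endpoints of $S$ on that axis that do not exceed it. This preserves containment and disjointness, and puts all coordinates in $\{0,\dots,2m\}$.

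If $m\le f$, the node is a leaf, and it stores $S$ in one page with $\kappa=1$, labelled by box numbers.

Otherwise let $s=\lceil m^{2/3}\rceil$. On each axis, draw a perpendicular plane through every $s$-th lower endpoint of the boxes. There are at most $m^{1/3}$ planes per axis, and hence at most $m$ \emph{grid points} where three planes meet. The planes of an axis divide space into half-open \emph{slabs}. The one or two planes bounding a slab are its \emph{walls}.

Call a box \emph{thin} along an axis if it meets no plane of that axis. A box that is thin along no axis contains a grid point. We form two kinds of lists.

\begin{itemize}
\item {\em Slab lists.} If a box is thin along some axis, take the first such axis in the order $x,y,z$. The box lies in one slab $\sigma$ of that axis, and we put it in $S(\sigma)$.
\item {\em Wall lists.} For a plane $H$, the list $W(H)$ contains a box $b$ if $b$ meets $H$ and either (i)~$H$ is the first or the last plane of its axis that meets $b$, or (ii)~$b$ contains a grid point.
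\end{itemize}

Each nonempty $S(\sigma)$ is passed to a child. The lower endpoints of its boxes lie strictly inside $\sigma$, so
\begin{equation}\label{eq:shrink}
|S(\sigma)|\le s-1<m^{2/3}.
\end{equation}
The lists have total length at most $10m$. Indeed, the slab lists have at most $m$ entries, and rule~(i) creates at most $6m$. If rule~(ii) puts $b$ in $W(H)$, then $b$ contains a grid point lying on $H$. Each grid point lies on three planes and in at most one box, so rule~(ii) creates at most $3m$ entries.

The node stores the following. Items 1--3 use Lemma~\ref{lem:find} with $\kappa=t^2$.

\begin{enumerate}
\item {\em Wall structures.} For each plane $H$, the projections of the boxes of $W(H)$ onto $H$, each labelled with the number and coordinates of its box.
\item {\em Slab structures.} For each slab $\sigma$, the projections of the boxes of $S(\sigma)$ onto a wall of $\sigma$.
\item {\em Conversion tables.} For each child, the three maps from this node's coordinates to the child's, and the map from the child's box numbers to this node's. Each is a step function with $O(|S(\sigma)|)$ steps. We store a step over the interval $I$ as the rectangle $I\times[0,1)$, labelled with its value.
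\item {\em Search trees.} For each axis, a search tree on its planes. Each slab has pointers to its child and to the structures above for itself and its walls.
\end{enumerate}

Ordinary search trees convert the original query to the root's rank space, and the root's box numbers to input boxes.

\subparagraph{Query algorithm.}
At a leaf we query the page. At any other node we handle the query point $q$ in three steps.

\begin{enumerate}
\item Find the slabs $\sigma_x,\sigma_y,\sigma_z$ containing $q$.
\item Query the structures of their at most six walls with the projections of $q$. If a returned box contains $q$, report it and stop.
\item Query the slab structures of $\sigma_x,\sigma_y,\sigma_z$, in this order, with the projections of $q$. Recurse into the first slab whose structure finds a rectangle, converting $q$ and the answer with the tables. If none finds one, report that no box contains $q$.
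\end{enumerate}

A reported box always contains $q$. The next lemma shows, by induction on the tree, that a box containing $q$ is never missed.

\begin{lemma}\label{lem:correct}
If $b\in S$ contains $q$, then either step~2 reports $b$, or step~3 enters a slab $\sigma$ with $b\in S(\sigma)$.
\end{lemma}

\begin{proof}
The boxes of $W(H)$ are disjoint and all meet $H$, so their projections onto $H$ are disjoint. Hence step~2 reports $b$ if $b$ is in the list of one of the walls. Assume it is in none of these lists.

Consider any axis along which $b$ is not thin. Let $\sigma$ be the slab of this axis containing $q$, and let $\ell$ be the line through $q$ parallel to the axis. Since $b$ contains $q$ and meets a plane of this axis, it meets a wall $H$ of $\sigma$. As $b\notin W(H)$, rule~(ii) shows that $b$ contains no grid point. Rule~(i) shows that $b$ meets the planes on both sides of $H$, one of which is the other wall of $\sigma$. Thus $\ell\cap\sigma\subseteq b$. The boxes of $S(\sigma)$ lie in $\sigma$ and are disjoint from $b$, so $\ell$ misses them all. The slab structure of $\sigma$ therefore finds nothing.

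In particular, $b$ is thin along some axis, since otherwise it would contain a grid point. Take the first such axis, and let $\sigma$ be its slab containing $q$. Then $b\in S(\sigma)$, so the slab structure of $\sigma$ finds a rectangle. Those of the earlier axes find nothing, so step~3 enters $\sigma$.
\end{proof}

\subparagraph{Query time analysis.}
By~\eqref{eq:shrink}, a node at depth $t$ has
\[ \log m\le (2/3)^{t-1}\log n\le(2/3)^{t-1}w . \]
At an internal node we therefore have $t=O(\log w)$, and so $t^2=O(w^{1/4})$. Its coordinates and labels have $O(\log m)=O(w/t^2)$ bits. This justifies the use of Lemma~\ref{lem:find} with $\kappa=t^2$.

An internal node performs $O(1)$ searches and find queries, at total cost $O(t^2\log_f m)$ because $m>f$. A leaf costs $O(1)$, and the conversions at the root cost $O(1+\log_f n)$. A query follows a single path, so its cost is
\[ O\Big(1+\sum_{t\ge1}t^2(2/3)^{t-1}\log_f n\Big)=O(1+\log_f n). \]

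\subparagraph{Space analysis.}
An internal node has $O(m^{1/3})$ planes and slabs, and its lists and tables have $O(m)$ entries in all. By Lemma~\ref{lem:find} it uses $O(m/t^2+m^{1/3})$ words. Charge $O(1/t^2+m^{-2/3})$ words to each of its boxes.

The nodes that receive a given box form a path from the root. Along this path the terms $1/t^2$ sum to $O(1)$. So do the terms $m^{-2/3}$: every internal node has $m\ge3$, and by~\eqref{eq:shrink} each step towards the root replaces $m$ by at least $m^{3/2}$. The leaves hold disjoint nonempty sets and use $O(1)$ words per box. The search trees at the root use $O(n)$ words. The total is $O(n)$ words, and we have proved the following.

\begin{theorem}
In each of the three models, $n$ pairwise disjoint axis-aligned boxes in 3-d can be stored in $O(n)$ words for point location. A query takes $O(\log n)$ time on the arithmetic pointer machine, $O(\log_B n)$ block transfers in the I/O model, and $O(\log_w n)$ time on the word RAM.
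\end{theorem}

\begin{thebibliography}{99}

\bibitem{abr00} S.~Alstrup, G.~S. Brodal, and T.~Rauhe. New data structures for orthogonal range searching. In \emph{Proc.\ FOCS}, 2000.

\bibitem{av03} L.~Arge and J.~S. Vitter. Optimal external memory interval management. \emph{SIAM J. Comput.}, 32(6), 2003.

\bibitem{cnrt} T.~M. Chan, Y.~Nekrich, S.~Rahul, and K.~Tsakalidis. Orthogonal point location and rectangle stabbing queries in 3-d. \emph{J. Comput. Geom.}, 13(1):399--428, 2022. Also in \emph{Proc.\ ICALP}, 2018. Our numbering and description follow arXiv:1805.08602.

\bibitem{c86} B.~Chazelle. Filtering search: a new approach to query-answering. \emph{SIAM J. Comput.}, 15(3), 1986.

\bibitem{c88} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17(3), 1988.

\bibitem{cg86} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1, 1986.

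\bibitem{ehh86} H.~Edelsbrunner, G.~Haring, and D.~Hilbert. Rectangular point location in $d$ dimensions with applications. \emph{Comput. J.}, 29(1):76--82, 1986.

\bibitem{fw93} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{ls98} T.~V. Lakshman and D.~Stiliadis. High-speed policy-based packet forwarding using efficient multi-dimensional range matching. In \emph{Proc.\ SIGCOMM}, 1998.

\bibitem{n08} Y.~Nekrich. I/O-efficient point location in a set of rectangles. In \emph{Proc.\ LATIN}, 2008.

\bibitem{pt14} M.~P\v{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{Proc.\ FOCS}, pages 166--175, 2014.

\bibitem{r15} S.~Rahul. Improved bounds for orthogonal point enclosure query and point location in orthogonal subdivisions in $\mathbb{R}^3$. In \emph{Proc.\ SODA}, 2015.

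\bibitem{sj03} Q.~Shi and J.~JaJa. Fast fractional cascading and its applications. Technical Report CS-TR-4502, University of Maryland, 2003.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{On the Models}\label{app:models}

The models are those of~\cite{cnrt}, and $w\ge\log n$ in all of them. On the \emph{arithmetic pointer machine}~\cite{c88}, a word holds $O(1)$ pointers, input points, and $w$-bit integers. Following a pointer, comparing, shifting, and integer arithmetic take unit time, but addresses cannot be computed. In the \emph{I/O model}, a block holds $B$ words and only block transfers are counted. We lay out all structures consecutively, so $O(n)$ words fill $O(\lceil n/B\rceil)$ blocks. The \emph{word RAM} has $w$-bit input coordinates, and it also allows bitwise operations and computed addresses. As usual, a bound $O(\log_f n)$ is read as $O(1+\log_f n)$.

Disjoint boxes that are closed, open, or partly open can be made half-open as follows. On each axis, the endpoints and the open gaps between them partition the line. Number these parts consecutively, and replace every coordinate by the number of its part. An interval covering parts $i,\dots,j$ becomes $[i,j+1)$. This preserves containment and disjointness, and costs one search per axis at query time.

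\section{Proof of Lemmata~\ref{lem:page} and~\ref{lem:find}}\label{app:proofs}

\subparagraph*{Proof of Lemma~\ref{lem:page}.}
Written one after another, the boxes and labels fill $O(1+k/\kappa)=O(f)$ words. In the I/O model we read them all with $O(1)$ transfers. On the pointer machine they form $O(1)$ words, from which we extract the $O(\kappa)$ boxes by shifts and subtractions and test them one by one.

On the word RAM, we have $k=O(w^{3/4})=O(w/\kappa)$. Choose $w'=\Theta(w/\kappa)$ so that $k\le w'$ and every coordinate or label fits in $w'$ bits. We simulate a $w'$-bit RAM with constant overhead, keeping its memory as one bit string. For each axis, this machine stores the at most $2k$ endpoints in a fusion tree, which gives the rank of a query coordinate in $O(1+\log_{w'}k)=O(1)$ time. For each rank it stores a $k$-bit mask of the boxes whose interval on that axis contains the coordinates of that rank.

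The bitwise {\sc and} of the query's masks marks exactly the boxes containing it. If it is nonzero, we find its most significant bit in constant time~\cite{fw93} and use the position as an index into the array of labels. All this takes $O(k)$ words of $w'$ bits, hence $O(1+k/\kappa)$ actual words. \hfill$\Box$

\subparagraph*{Proof of Lemma~\ref{lem:find}.}
Let $g=\kappa f$. If $N\le g$, one page suffices, so assume $N>g$. Unbounded regions below are clipped to the range of the coordinates.

\smallskip\noindent\emph{The tree.}
Vertical lines through every $g$-th left side of the rectangles divide the plane into $O(N/g)$ half-open strips. Make these the leaves of a balanced tree with fan-out at most $f$, height $O(1+\log_f N)$, and $O(N/g)$ nodes. The strip of an internal node is the union of its children's strips, and the lines between those are its \emph{dividers}. Move each rectangle down from the root until it meets a divider of the current node or reaches a leaf. That node \emph{owns} it. Every rectangle lies in its owner's strip, and a leaf owns fewer than $g$ rectangles.

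\smallskip\noindent\emph{The cells.}
Working upwards, we cut the strip of each internal node horizontally into half-open \emph{cells}. We cut at every $g$-th of the horizontal sides of the rectangles it owns, and at every $f$-th of the cuts of its children, taken together. A leaf's strip is a single cell. The total number $K$ of cuts satisfies $K\le 2N/g+K/f$, so $K\le4N/g$. Hence there are $O(N/g)$ cells.

The cell of a leaf stores the leaf's rectangles in one page. Now let $c$ be a cell of an internal node $v$. Strictly inside its $y$-range lie fewer than $f$ cuts of $v$'s children, so $c$ meets fewer than $2f$ of their cells. We store these cells, labelled with pointers, in a page with $\kappa=1$. A second page holds the following rectangles owned by $v$:
\begin{itemize}
\item[(a)] those with a horizontal side strictly inside the $y$-range of $c$;
\item[(b)] for each divider of $v$, among the rectangles that meet it and span the $y$-range of $c$, one reaching farthest left and one reaching farthest right.
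\end{itemize}
This page has fewer than $g+2f=O(\kappa f)$ rectangles.

Suppose a rectangle $R$ owned by $v$ contains a point $q\in c$. Then so does a rectangle in the page. For either $R$ falls under~(a), or it spans the $y$-range of $c$ and meets a divider. In the latter case, the rectangle chosen in~(b) for that divider, on the side where $q$ lies, reaches at least as far as $R$ and so contains $q$.

\smallskip\noindent\emph{Queries and space.}
A search tree on the root's cuts gives the root cell containing $q$. From there we follow the cells containing $q$ down to a leaf, querying the page of rectangles in each. Every rectangle containing $q$ is owned by a node on this path, so we find one if one exists. Each level costs $O(\kappa)$, for a total of $O(\kappa(1+\log_f N))$. Each of the $O(N/g)$ cells takes $O(f)$ words, so the space is $O(N/\kappa)$. \hfill$\Box$

\end{document}
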